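\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{Puncturing a Moving Target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    For a set $P$ of points moving in $\R^d$, a \emph{kinetic weak
       $1/r$-net} is a set of moving points that, at every time, stabs
    every convex set containing $|P|/r$ points of $P$. We study the
    size of such nets when all trajectories are rational functions of
    bounded degree. We show that $O(r^{d+\gamma})$ points suffice, for
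    any fixed $\gamma>0$. This improves the bound
    $O(r^{d(d+1)/2}\log^d r)$ of Rok and Smorodinsky, and nearly
    matches the classical bound for points that do not move.

    We also show that $\Omega(r^{3/2})$ points are sometimes necessary
    in the plane. Previous planar lower bounds were only
    polylogarithmically superlinear.
\end{abstract}

\section{Introduction}

Many geometric algorithms begin by replacing their input with a small
set that meets every heavy range. For simple ranges, such as halfspaces
or balls, a random sample does the job \cite{HW87}. For arbitrary convex
sets no small subset of the input works, and one has to place new
points. The resulting \emph{weak $\eps$-nets} have size independent of
the size of the input \cite{ABFK92}, and they are the rounding tool
behind the $(p,q)$-theorem \cite{AK92}.

When the input moves, one would like the net to move along with it. For
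simple ranges this is easy, as one sample serves for all times. A weak
net is more delicate. Its points are typically intersections of flats
spanned by the input, and the right choice of flats depends on the
current configuration. The number of times this choice has to be revised
might well grow with the size of the input.

\subsection{The problem: Stabbing heavy convex sets at all times}

A \emph{moving point} of degree at most $\beta$ in $\R^d$ is a $d$-tuple
of rational functions of the time $t\in\R$. Each of them is written in
lowest terms, with numerator and denominator of degree at most $\beta$.
The point is \emph{absent} at the poles of its coordinates, and
\emph{present} at all other times.

\begin{problem}\label{prob:main}
    Let $P$ be a family of $n$ moving points of degree at most $\beta$
    in $\R^d$, and let $r\ge 1$. A set $N$ of moving points is a
    \emph{kinetic weak $1/r$-net} for $P$ if, at every time, every
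    convex set that contains at least $n/r$ points of $P$ also contains
    a point of $N$. The degree of the points of $N$ must be bounded in
    terms of $d$ and $\beta$ alone. How small can $N$ be, in the worst
    case?
\end{problem}

The bound on the degree is essential. Without some limit on the
trajectories, the net could jump to a fresh static solution at every
instant.

\paragraph{Current solutions.}
Rok and Smorodinsky \cite{RS16} introduced the problem, and proved that
nets of size $O(r^{d(d+1)/2}\log^d r)$ exist. As far as we know, this is
the best previous bound with an exponent independent of $\beta$. The
only known lower bounds come from the static case, and they asked for
this gap to be closed.

For polynomial motion there is also an easy alternative. One can regard
a trajectory as a point of $\R^{d(\beta+1)}$ and take a static weak net
there. This works because evaluation at time $t$ is a linear map, but it
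yields an exponent of roughly $d(\beta+1)$.

\paragraph{The challenge.}
For static points the classical exponent is $d$. Is the quadratic
exponent the true price of motion? In the other direction, does motion
allow lower bounds that are not available for static points?

\subsection{Background}

\paragraph{Static upper bounds.}
Alon et al.\ \cite{ABFK92} proved that weak nets exist, and that
$O(r^2)$ points suffice in the plane. Chazelle et al.\ \cite{CEGGSW95}
obtained $O(r^d\log^{O(1)} r)$ in $\R^d$. Matou\v{s}ek and Wagner
\cite{MW04} gave a simpler construction, based on simplicial partitions.
Rubin lowered the exponent to $3/2+\gamma$ in the plane \cite{R22}, and
to roughly $d-1/2$ in higher dimensions \cite{R21}. Recently, He
\cite{He26} removed the $\gamma$ from the planar bound.

\paragraph{Static lower bounds.}
Bukh et al.\ \cite{BMN11} showed that $\Omega(r\log^{d-1}r)$ points may
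be needed. Bhore, Browne and Zheng \cite{BBZ26} recently found
polynomially superlinear bounds for $d\ge3$. Their exponent is $3/2$ for
$d=3$, and $\sqrt{d/2}+O(1)$ in general. No such bound is known in the
plane, where the record is $\Omega(r\log^4 r/(\log\log r)^3)$
\cite{He26}.

\subsection{Our results}

\paragraph{A net with linear exponent.}
For any fixed $d\geq 2$, $\beta$ and $\gamma>0$, we construct kinetic
weak $1/r$-nets of size $O(r^{d+\gamma})$. The degree of the net depends
only on $d$ and $\beta$, and no general position is assumed. See
Theorem~\ref{thm:upper}.

The main idea is to partition space and time together, but only after
dropping one spatial coordinate. The projected trajectories are curves
in $\R^d$, and we apply to them Guth's polynomial partition \cite{G15}.
If a heavy convex set is concentrated in one cell, we recurse on the
curves that visit this cell. Otherwise, an argument of Matou\v{s}ek and
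Wagner \cite{MW04} shows that one of a constant number of moving points
is deep inside its projection. It remains to place points on the
vertical line through this deep point. Vertical lines are used in a
similar way in \cite{ABFK92,RS16}. The saving is that we need only a
constant number of lines in each subproblem, rather than a full net for
the projection.

\paragraph{A polynomial lower bound in the plane.}
We exhibit points moving in the plane, with quadratic trajectories, for
which every kinetic weak $1/r$-net of degree $g$ has $\Omega(r^{3/2}/g)$
points. See Theorem~\ref{thm:lower}. In particular, no planar
construction with exponent below $3/2$ can extend to moving points.

The example is based on the grid of Elekes \cite{E02} and on the
three-dimensional construction of Bhore et al.\ \cite{BBZ26}. A
quadratic polynomial that is auxiliary in their analysis becomes our
motion, and we borrow their counting scheme and their use of
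integrality. The new difficulty is that a net point may follow any
rational trajectory, unrelated to the input. We handle this by showing
that a useful trajectory must satisfy a differential equation.

\paragraph{What remains open.}
These results narrow the gap in Problem~\ref{prob:main}, but do not
close it. The optimal exponent lies between $3/2$ and $2$ in the plane
(for $\beta\ge2$). In general it lies between $\sqrt{d/2}-O(1)$ and $d$,
where the lower bound is the static one \cite{BBZ26}.

\paragraph{Paper organization.}
Section~\ref{sec:prelims} collects the tools we need. The upper bound is
in Section~\ref{sec:upper}, and the lower bound is in
Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notations}

Let $[k]=\{1,\ldots,k\}$. Logarithms are in base two. The integers
$d\ge2$ and $\beta\ge1$ are fixed, and the constants $c_0,c_1,\ldots$
depend only on them. For a family $Q$ of moving points, $Q(t)$ is the
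multiset of positions of its members that are present at time $t$.

The projection $\pi:\R^d\to\R^{d-1}$ drops the last coordinate, and its
fibers are the \emph{vertical lines}. The \emph{track} of a moving point
$p$ is the graph of $t\mapsto\pi p(t)$ in $\R\times\R^{d-1}=\R^d$. It is
a curve defined by $d-1$ polynomial equations of degree at most
$\beta+1$.

\subsection{Nets and depth}

\begin{theorem}[\cite{HW87}]\label{thm:epsnet}
    Consider a range space of VC dimension at most $v$ on a finite
    multiset $X$, and let $0<\eps<1$. With probability at least $1/2$, a
    sample of $O((v/\eps)\log(2/\eps))$ independent uniform draws from
    $X$ meets every range of size at least $\eps|X|$.
\end{theorem}

We also use the standard fact that ranges defined by a fixed first-order
formula over the reals, with varying real parameters, have bounded VC
dimension \cite[Chapter~10]{M02}.

\begin{theorem}[\cite{CEGGSW95,MW04}]\label{thm:static}
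    For $r\ge1$, every finite multiset in $\R^d$ has a (static) weak
    $1/r$-net of size $O(r^d\log^{c_0}(2r))$.
\end{theorem}

A point $y$ has \emph{depth} at least $\alpha$ in a weighted point set
if every closed halfspace containing $y$ holds at least an
$\alpha$-fraction of the weight. The next two lemmas are well known. We
include proofs for the forms we need.

\begin{lemma}\label{lem:simplices}
    If $y$ has depth at least $1/(2d)$ in a finite multiset
    $S\subset\R^{d-1}$, then $y$ lies in the convex hull of at least
    $c_2|S|^d$ of the tuples in $S^d$, for a constant $c_2\in(0,1)$.
\end{lemma}
\begin{proof}
    By Theorem~\ref{thm:epsnet}, there is a constant $m\ge d$ such that,
    with probability at least $1/2$, a sample of $m$ points of $S$ meets
    every closed halfspace containing $y$. In this case $y$ is in the
    hull of the sample. By Carath\'eodory's theorem, it is then in the
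    hull of $d$ of the sampled points. The union bound gives the claim
    with $c_2=1/\bigl(2\binom md\bigr)$.
\end{proof}

\begin{lemma}\label{lem:center}
    For a finite weighted set $G\subset\R^{d-1}$ of positive total
    weight, there is a point $y$ of depth at least $1/d$, and there are
    affinely independent sets $G_1,\ldots,G_s\subseteq G$, with
    $1\le s\le d-1$, such that
    $\aff G_1\cap\cdots\cap\aff G_s=\{y\}$.
\end{lemma}
\begin{proof}
    Call a subset of $G$ \emph{large} if it holds more than a
    $(1-1/d)$-fraction of the weight. Any $d$ large sets have a common
    element. By Helly's theorem, the intersection $\Omega$ of the hulls
    of all large sets is a nonempty polytope. Let $y$ be a vertex of
    $\Omega$. If a closed halfspace containing $y$ held less than a
    $1/d$-fraction of the weight, the points outside it would form a
    large set whose hull misses $y$. Thus $y$ has the required depth.

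    For a large set $S$, let $F_S$ be the face of $\conv S$ that has $y$
    in its relative interior. The flats $\aff F_S$ meet only in $y$.
    Indeed, if they shared a line, then a short segment centered at $y$
    would lie in $\Omega$. Pick these flats one at a time, so that each
    lowers the dimension of the intersection. After at most $d-1$ steps
    only $y$ is left. Each picked flat is spanned by affinely
    independent points of $G$.
\end{proof}

\subsection{Polynomial partitions}

Let $Z(f)$ be the real zero set of a polynomial $f$ on $\R^d$. The
connected components of $\R^d\setminus Z(f)$ are the \emph{cells} of
$f$. Part (A) below is the case of curves in Guth's partition theorem
\cite{G15}. Part (B) is the classical bound on the number of components
\cite{W68}.

\begin{theorem}\label{thm:partition}
    There is a constant $c_1\ge1$ such that the following hold for every
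    integer $D\ge1$.
    \begin{enumerate}
        \item[(A)] For any $n$ distinct tracks of moving points of
        degree at most $\beta$, there is a nonzero polynomial $f$ of
        degree at most $D$, each of whose cells meets at most
        $c_1n/D^{d-1}$ of the tracks.
        \item[(B)] For any polynomial $f$ of degree at most $D$, and any
        flat $h\subseteq\R^d$ of dimension $j$, the set
        $h\setminus Z(f)$ has at most $c_1D^j$ components.
    \end{enumerate}
\end{theorem}

We also need to know that the time slices of the cells change their
topology only a bounded number of times.

\begin{lemma}\label{lem:hardt}
    For every $D$ there is a number $\tau(D)$ with the following
    property. For any polynomial $f$ on $\R\times\R^{d-1}$ of degree at
    most $D$, there is a set $T_0$ of at most $\tau(D)$ times, such that
    for every open interval $I$ avoiding $T_0$, and every $t\in I$, each
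    component of $(I\times\R^{d-1})\setminus Z(f)$ meets the slice
    $\{t\}\times\R^{d-1}$ in exactly one component of
    $(\{t\}\times\R^{d-1})\setminus Z(f)$.
\end{lemma}
\begin{proof}
    Apply Hardt's triviality theorem \cite{Ha80} to the projection
    $(f,t,x)\mapsto(f,t)$ of the semialgebraic set
    $\{(f,t,x) : f(t,x)\ne0\}$, where $f$ is represented by its
    coefficients. It partitions the space of pairs $(f,t)$ into finitely
    many semialgebraic pieces, over each of which the projection is a
    product. These pieces cut each line $\{f\}\times\R$ into a bounded
    number of points and open intervals. Let $T_0$ be the set of these
    points. Over $I$, the complement of $Z(f)$ is the product of $I$
    with a slice, and the claim follows.
\end{proof}

\section{A smaller net for moving points}
\label{sec:upper}

The input is a family $P$ of $n$ moving points of degree at most
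$\beta$, and a parameter $r$. The construction uses a large integer $D$
and a small number $\delta\in(0,1)$. Both are fixed in
Lemma~\ref{lem:size}, and depend only on $d$, $\beta$ and $\gamma$. Let
$M=\binom{D+d-1}{d-1}$.

\begin{defn}
    The family $P$ is \emph{generic} if its tracks are distinct, and no
    nonzero polynomial of degree at most $D$ vanishes on $M$ of them.
\end{defn}

Every subfamily of a generic family is generic. We assume that $P$ is
generic, and remove this assumption in Section~\ref{sec:generic}.

\subsection{Derived points}

As in the static construction of Mustafa and Ray \cite{MR08}, each
nonstationary point of our net is determined by a constant number of
input points.

A \emph{scheme} is a sequence $\mathcal G=(G_1,\ldots,G_s)$, where
$0\le s\le d-1$, and each $G_i$ is a set of at most $d$ members of $P$.
For a scheme $\mathcal G$, and a nonempty set $X$ of at most $d$ members
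of $P$, consider the following linear system in the unknowns $\mu_x$ and
$\lambda_{i,g}$:
\begin{equation}\label{eq:system}
    \sum_{x\in X}\mu_x=1,\qquad
    \sum_{g\in G_i}\lambda_{i,g}=1,\qquad
    \sum_{g\in G_i}\lambda_{i,g}\,\pi g(t)=\sum_{x\in X}\mu_x\,\pi x(t)
    \qquad (i\in[s]).
\end{equation}
The \emph{derived point} $z_{\mathcal G,X}$ is \emph{well defined} at
time $t$ if all the points involved are present, and the system has
exactly one solution. Its position is then $\sum_x\mu_x\,x(t)$. Taking
$s=0$ and $|X|=1$ shows that the members of $P$ are derived points.

Write the system as $A(t)w=b$. A unique solution is given by
$w=(A^{\mathsf T}A)^{-1}A^{\mathsf T}b$, and at most $d^2$ input points
are involved. Hence, wherever it is well defined, a derived point agrees
with a fixed rational function of $t$, of degree at most a constant
$c_3$.

We use derived points in the following situation. Suppose that each of
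the sets $\pi G_i(t)$ and $\pi X(t)$ is affinely independent, that the
flats $\aff\pi G_i(t)$ meet in a single point $y$, and that
$y\in\aff\pi X(t)$. Then $z_{\mathcal G,X}$ is well defined at time $t$,
and it is the unique point of $\aff X(t)$ on the vertical line through
$y$.

A kinetic net is \emph{simple} if it consists of stationary points and
derived points, where a derived point counts only at times when it is
well defined. Let $F(r)$ be the supremum, over all generic families, of
the size of the smallest simple kinetic weak $1/r$-net. The function $F$
is nondecreasing, and $F(r)=0$ for $r<1$.

\subsection{Partitioning space and time}

Let $r\ge1$, and let $k=n/r$ be the \emph{threshold} of the desired net.
If $k<4M$, then $P$ itself is a net of size at most $4Mr$. So assume
that $k\ge4M$.

\paragraph{Cells.}
Apply Theorem~\ref{thm:partition}(A) to the tracks of $P$, and let $f$
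be the resulting polynomial. It has at most $c_1D^d$ cells. For a cell
$C$, let $P_C$ be the family of points whose tracks meet $C$. We have
$|P_C|\le c_1n/D^{d-1}$. A point is \emph{trapped} if its track lies in
$Z(f)$. By genericity, fewer than $M$ points are trapped.

\paragraph{Phases.}
An \emph{event} of an untrapped point $p$ is a time at which $p$ is
absent, or at which $f(t,\pi p(t))=0$. Since $f(t,\pi p(t))$ is a
nonzero rational function of degree $O(D)$, the point $p$ has at most
$c_4D$ events. Sort the events of all the points, and let $T_1$ consist
of the time of every $\lceil\delta n\rceil$th event. Let
$T=T_0\cup T_1$, with $T_0$ as in Lemma~\ref{lem:hardt}. The open
intervals that make up $\R\setminus T$ are the \emph{phases}. Both $|T|$
and the number of phases are at most
\[
    J=\bigl(\tau(D)+c_4D+1\bigr)/\delta .
\]
For a phase $I$, let $E_I$ be the family of untrapped points that have
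an event in $I$. By the choice of $T_1$, we have $|E_I|<\delta n$.

\paragraph{Groups.}
The untrapped points outside $E_I$ are \emph{stable} in $I$. Throughout
$I$, a stable point is present, and its track stays in a single
component of $(I\times\R^{d-1})\setminus Z(f)$. Partition the stable
points into \emph{groups} according to this component, and pick a
\emph{leader} from each group. Each group is contained in some family
$P_C$.

By Lemma~\ref{lem:hardt}, at any time $t\in I$ the projected positions
of a group lie in a single component of
$\{x\in\R^{d-1} : f(t,x)\neq0\}$. We call it the \emph{region} of the
group at time $t$. Different groups have different regions, so a phase
has at most $c_1D^{d-1}$ groups.

\subsection{The net}

For a time $t$ and a closed vertical segment $\sigma\subset\R^d$
(possibly a single point), let $R(t,\sigma)$ be the set of all tuples in
$P^d$ that contain a subset $X$ with the following properties:
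\begin{enumerate}
    \item[(i)] the members of $X$ are present at time $t$,
    \item[(ii)] their projections at time $t$ are affinely independent,
    and
    \item[(iii)] $\aff X(t)$ meets $\sigma$.
\end{enumerate}
Membership in $R(t,\sigma)$ is a fixed first-order condition on the
coefficients of the tuple, on $t$, and on the endpoints of $\sigma$.
These ranges thus have bounded VC dimension. By
Theorem~\ref{thm:epsnet}, there is a set $\mathcal X\subseteq P^d$ of
size $O(r^d\log(2r))$ that meets every range of size at least
$c_2(n/(2r))^d$.

The net $N$ is the union of four parts.
\begin{enumerate}
    \item[(I)] For each $t\in T$, a static weak net for $P(t)$ with
    threshold $k$, from Theorem~\ref{thm:static}. Its points are
    stationary.
    \item[(II)] For each phase $I$, a smallest simple net for $E_I$ with
    threshold $k/4$.
    \item[(III)] For each cell $C$, a smallest simple net for $P_C$ with
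    threshold $k'=k/(4dc_1D^{d-2})$.
    \item[(IV)] For each phase, all the derived points
    $z_{\mathcal G,X}$, where $\mathcal G$ is a scheme made of leaders
    of this phase, and $X$ is a nonempty subset of a tuple of
    $\mathcal X$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
    The set $N$ is a simple kinetic weak $1/r$-net for $P$.
\end{lemma}
\begin{proof}
    Fix a time $t$, and a family $Q\subseteq P$ of at least $k$ points
    that are present at time $t$. We need to stab $K=\conv Q(t)$.

    If $t\in T$, part (I) stabs $K$. So let $I$ be the phase containing
    $t$. If $|Q\cap E_I|\ge k/4$, part (II) stabs $K$. If
    $|Q\cap P_C|\ge k'$ for some cell $C$, part (III) does. Assume that
    none of this happens, and let $Q'$ be the family of members of $Q$
    that are stable in $I$. Then
    \[
        |Q'|\ge k-k/4-M\ge k/2,
    \]
    and every group contains fewer than $k'$ members of $Q'$.

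    Give each leader a weight equal to the number of members of $Q'$ in
    its group. Apply Lemma~\ref{lem:center} to the projections of the
    leaders at time $t$. This yields a point $y$, and a scheme
    $\mathcal G$ of leaders whose projected flats meet exactly in $y$.

    We claim that $y$ has depth at least $1/(2d)$ in $\pi Q'(t)$. Let
    $H\subset\R^{d-1}$ be a closed halfspace containing $y$. The leaders
    that project into $H$ have total weight at least $|Q'|/d$. The
    boundary of $H$ is a flat of dimension $d-2$, so by
    Theorem~\ref{thm:partition}(B) it meets at most $c_1D^{d-2}$
    regions. The groups of these regions contain at most
    \[
        c_1D^{d-2}k'=\frac{k}{4d}\le\frac{|Q'|}{2d}
    \]
    members of $Q'$. Regions are connected, so any other group whose
    leader projects into $H$ has its entire region inside $H$. Hence at
    least $|Q'|/d-|Q'|/(2d)$ members of $Q'$ project into $H$, as
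    claimed.

    In particular $y\in\pi K$, and the vertical line through $y$ meets
    $K$ in a closed segment $\sigma$. By Lemma~\ref{lem:simplices}, at
    least $c_2|Q'|^d\ge c_2(n/(2r))^d$ tuples of $(Q')^d$ have $y$ in
    the hull of their projections. By Carath\'eodory's theorem, each
    such tuple has a subset whose projections are affinely independent
    and have $y$ in their hull. The hull of this subset lies in $K$, and
    thus meets $\sigma$. All these tuples therefore belong to
    $R(t,\sigma)$, and so some tuple of $\mathcal X$ belongs to it too.

    Let $X$ be a subset of this tuple satisfying (i)--(iii). The derived
    point $z_{\mathcal G,X}$ is in part (IV), it is well defined at time
    $t$, and its position is in $\sigma\subseteq K$.
\end{proof}

\begin{lemma}\label{lem:size}
    For every $\gamma>0$, one can choose $D$ and $\delta$ so that
    $F(r)=O(r^{d+\gamma})$.
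\end{lemma}
\begin{proof}
    Let $c_5=4dc_1^2$. Each net in part (II) has size at most
    $F(4\delta r)$. Each net in part (III) has size at most $F(c_5r/D)$,
    since $|P_C|/k'\le c_5r/D$. The number of phases, and the number of
    schemes in a phase, are bounded in terms of $D$ and $\delta$. Thus,
    for $r\ge1$,
    \begin{equation}\label{eq:rec}
        F(r)\le c_1D^d\,F(c_5r/D)+J\,F(4\delta r)
        +\kappa\,r^d\log^{c_0+1}(2r),
    \end{equation}
    where $\kappa$ does not depend on $r$. For $\kappa\ge 4M$, this also
    covers the case $k<4M$.

    First choose $D\ge2c_5$ so large that
    $c_1D^d(c_5/D)^{d+\gamma}\le1/3$. Then choose $\delta\le1/8$ so
    small that $J(4\delta)^{d+\gamma}\le1/3$. This is possible, since
    $J$ is proportional to $1/\delta$ once $D$ is fixed. Finally, choose
    $\Lambda$ so that the last term of \eqref{eq:rec} is at most
    $\Lambda r^{d+\gamma}/3$ for all $r\ge1$. Both recursive arguments
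    are at most $r/2$, and $F$ vanishes below $1$. By induction on
    $\lfloor\log r\rfloor$, we get $F(r)\le\Lambda r^{d+\gamma}$.
\end{proof}

\subsection{Removing the genericity assumption}
\label{sec:generic}

Let $P$ be an arbitrary family. Choose vectors $v_p\in\R^d$, for
$p\in P$, whose projections are distinct, and such that no nonzero
polynomial of degree at most $D$ on $\R^{d-1}$ vanishes at $M$ of the
projections. Let $P_\eta$ consist of the moving points $p+\eta v_p$.
They have degree at most $\beta$, and the same poles as before.

\begin{lemma}\label{lem:perturb}
    The family $P_\eta$ is generic for all but finitely many $\eta$.
\end{lemma}
\begin{proof}
    Two given tracks coincide for at most one value of $\eta$. Next, fix
    $M$ members of $P$. There are exactly $M$ monomials of degree at
    most $D$ in $d-1$ variables. Let $\Delta(t,\eta)$ be the determinant
    of their values at the $M$ points $\pi p(t)+\eta\,\pi v_p$.

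    Fix a time $t_0$ at which all of $P$ is present. The polynomial
    $\Delta(t_0,\cdot)$ is nonzero, as its leading coefficient is the
    corresponding determinant for the points $\pi v_p$. If $\eta$ is not
    one of its roots, then $\Delta(\cdot,\eta)$ is a nonzero rational
    function. A polynomial $f$ of degree at most $D$ that vanishes on
    the $M$ perturbed tracks then has $f(t,\cdot)\equiv0$ for all but
    finitely many $t$. Hence $f=0$.
\end{proof}

The limit of a derived point as $\eta\to0$ may be discontinuous in time,
but only at a bounded number of instants.

\begin{lemma}\label{lem:limit}
    Fix a scheme and a set $X$, and let $z_\eta$ be the corresponding
    derived point of $P_\eta$. There is a set $L$ of at most $c_3+1$
    moving points, of degree at most $c_3$, with the following property.
    If, for some time $t$, the positions $z_\eta(t)$ are well defined
    and bounded along a sequence of nonzero values $\eta\to0$, then they
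    converge to a point of $L(t)$.
\end{lemma}
\begin{proof}
    Clearing denominators in the solution of \eqref{eq:system} gives
    $z_\eta(t)=U(t,\eta)/V(t,\eta)$. Here $U$ is a vector of
    polynomials, $V$ is a polynomial that is nonzero whenever
    $z_\eta(t)$ is well defined, and all degrees in $t$ are at most
    $c_3$. If $V\equiv0$ there is nothing to prove. Otherwise, write
    $U=\sum_i U_i(t)\eta^i$ and $V=\sum_{i\ge j}V_i(t)\eta^i$, with
    $V_j\not\equiv0$.

    For a fixed $t$, the position is a rational function of $\eta$. If
    it is bounded along a sequence tending to zero, then it has a finite
    limit at zero. When $V_j(t)\ne0$, this limit is $U_j(t)/V_j(t)$. So
    put the moving point $U_j/V_j$ into $L$. For each of the at most
    $c_3$ real roots of $V_j$ at which a finite limit exists, add this
    limit to $L$ as a stationary point.
\end{proof}

\subsection{The result}

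\begin{theorem}\label{thm:upper}
    Fix $d\ge2$, $\beta\ge1$ and $\gamma>0$. For every $r\ge1$, every
    finite family of moving points of degree at most $\beta$ in $\R^d$
    has a kinetic weak $1/r$-net of size $O(r^{d+\gamma})$. The degree
    of the points of the net is bounded in terms of $d$ and $\beta$
    alone.
\end{theorem}
\begin{proof}
    By Lemmas~\ref{lem:size} and~\ref{lem:perturb}, there is a sequence
    of nonzero values $\eta\to0$ for which $P_\eta$ has a simple net
    $N_\eta$ of size $O(r^{d+\gamma})$. There are finitely many schemes
    and sets $X$. Passing to a subsequence, we may assume that all the
    nets use the same pairs $(\mathcal G,X)$, and have the same number
    of stationary points. Number the stationary points of each net.
    Passing to a further subsequence, each of them either converges or
    tends to infinity.

    Let $N$ consist of the finite limits of the stationary points, and
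    of the sets $L$ of Lemma~\ref{lem:limit} for the derived points.
    Then $|N|=O(r^{d+\gamma})$, and its degree is at most $c_3$.

    Consider a time $t$, and a family $Q\subseteq P$ of at least $n/r$
    points present at time $t$. For every $\eta$ in the sequence, some
    member of $N_\eta$ lies in $\conv Q_\eta(t)$ at time $t$. The same
    member (that is, the same number or the same pair) does so for
    infinitely many $\eta$. Its positions for these values are bounded,
    so they converge to a point of $N(t)$. This point lies in
    $\conv Q(t)$.
\end{proof}

\section{A lower bound in the plane}
\label{sec:lower}

\subsection{The moving points}

Fix an integer $k\ge2$, and let $B=k^5$. The family $P$ consists of the
$2k^3$ moving points
\[
    p_{x,y}(t)=\bigl(x,\,(y-tx)^2\bigr),
    \qquad x\in[k],\quad y\in B+[2k^2].
\]
For $a\in[k]$ and $b\in B+[k^2]$, the \emph{chain} $L_{a,b}$ consists of
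the $k$ points $p_{x,ax+b}$, for $x\in[k]$. There are $k^3$ chains, and
each point belongs to at most $k$ of them.

At time $t$, the point of $L_{a,b}$ with first coordinate $x$ has height
\begin{equation}\label{eq:height}
    b^2-2b(t-a)\,x+(t-a)^2x^2 .
\end{equation}
So the chain lies on a parabola, which flattens into a line at time $a$.
Near this time its hull is very thin, and this is what makes it hard to
stab.

\begin{defn}
    A moving point $z$ \emph{touches} a subset $S$ of $L_{a,b}$ if
    $z(t)\in\conv S(t)$ for a sequence of times $t>a$ tending to $a$. It
    \emph{touches the chain} if it touches some subset of it.
\end{defn}

\subsection{A moving point touches few chains}

\begin{lemma}\label{lem:jets}
    Suppose that $z=(X,Y)$ touches $S\subseteq L_{a,b}$. Then $X$ and
    $Y$ have no pole at $a$, and there is a number $\omega$ such that
    \[
        Y(a)=b^2,\qquad Y'(a)=-2bX(a),\qquad Y''(a)=2\omega-4bX'(a).
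    \]
    Moreover, $(X(a),\omega)$ lies in the polygon
    $\Pi=\conv\{(x,x^2) : p_{x,ax+b}\in S\}$.
\end{lemma}
\begin{proof}
    Define a rational function $W$ by the identity
    \begin{equation}\label{eq:W}
        Y(t)=b^2-2b(t-a)X(t)+(t-a)^2W(t).
    \end{equation}
    By \eqref{eq:height}, for $t\ne a$ we have $z(t)\in\conv S(t)$
    exactly when $(X(t),W(t))\in\Pi$. So $X$ and $W$ are bounded along a
    sequence tending to $a$, and have no pole there. Put $\omega=W(a)$.
    Then $(X(a),\omega)\in\Pi$, and the three equations follow by
    differentiating \eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:touch}
    Let $z$ be a moving point of degree at most $g$, where $g\ge 1$.
    \begin{enumerate}
        \item[(A)] If $z\in P$ and $z$ touches $S$, then $z\in S$.
        \item[(B)] If $z\notin P$, then $z$ touches $O(g)$ chains.
    \end{enumerate}
\end{lemma}
\begin{proof}
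    Write $z=(X,Y)$. Call a time $a$ \emph{active} if $z$ touches some
    chain $L_{a,b}$. An active time determines its chain, since
    $b=\sqrt{Y(a)}$. So for (B) it suffices to count active times. By
    Lemma~\ref{lem:jets}, at an active time we have $X\ge1$, $Y>0$ and
    $Y'<0$, and the rational function
    \[
        \Phi=(Y')^2-4X^2Y
    \]
    vanishes. Note that $\Phi\equiv0$ for every member of $P$.

    \emph{Case 1: $\Phi\not\equiv0$.} Then $z\notin P$. The function
    $\Phi$ has $O(g)$ zeros, so there are $O(g)$ active times.

    From now on assume that $\Phi\equiv0$. On any open interval on which
    $X$ and $Y$ are defined, with $X>0$, $Y>0$ and $Y'<0$, the function
    $h=\sqrt Y$ is smooth and satisfies the differential equation
    \begin{equation}\label{eq:ode}
        h'=-X .
    \end{equation}
    This applies near every active time $a$, where $h(a)=b$. It gives
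    $Y''(a)=2X(a)^2-2bX'(a)$. Comparing with Lemma~\ref{lem:jets}, we
    get
    \begin{equation}\label{eq:variance}
        bX'(a)=\omega-X(a)^2 .
    \end{equation}
    As $(X(a),\omega)\in\Pi$, the right side lies in $[0,k^2]$. It is
    zero only if $(X(a),\omega)$ is a vertex of $\Pi$.

    \emph{Case 2: $\Phi\equiv0$ and $X$ is constant.} This includes all
    members of $P$. Suppose that $z$ touches $S\subseteq L_{a,b}$. By
    \eqref{eq:variance}, $X\equiv x$ for some $x$ with
    $p_{x,ax+b}\in S$. By \eqref{eq:ode}, $h(t)=b-(t-a)x$ near $a$.
    Hence $z=p_{x,ax+b}\in S$. This proves (A). It also shows that a
    point $z\notin P$ in this case touches no chain.

    \emph{Case 3: $\Phi\equiv0$ and $X$ is not constant.} Since $b>k^5$,
    Eq.~\eqref{eq:variance} gives $0\le X'(a)<k^{-3}$ at every active
    time. Assume that there is at least one active time. Then none of
    the five rational functions
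    \[
        X,\qquad Y,\qquad Y',\qquad X',\qquad X'-k^{-3}
    \]
    is identically zero. Remove their $O(g)$ real zeros and poles from
    the time axis. We claim that each remaining open interval contains
    at most two active times, which completes the proof.

    Suppose that such an interval $I$ contains active times
    $a_1<a_2<a_3$. The five functions have constant signs on $I$. So
    \eqref{eq:ode} holds throughout $I$, and $-k^{-3}<h''<0$ there.
    Consider the second divided difference
    \[
        \rho=\frac{1}{a_3-a_1}
        \left(\frac{h(a_3)-h(a_2)}{a_3-a_2}
            -\frac{h(a_2)-h(a_1)}{a_2-a_1}\right).
    \]
    It equals $h''(\xi)/2$ for some $\xi\in I$, and thus
    $0<|\rho|<k^{-3}$. On the other hand, all the numbers $a_i$ and
    $h(a_i)$ are integers. So $\rho$ is an integer divided by
    $(a_3-a_1)(a_3-a_2)(a_2-a_1)<k^3$, a contradiction.
\end{proof}

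\subsection{The result}

\begin{theorem}\label{thm:lower}
    For every $r\ge16$, there is a finite family of points moving in the
    plane, with polynomial coordinates of degree at most two, for which
    every kinetic weak $1/r$-net of degree at most $g$, for any $g\ge1$,
    has size $\Omega(r^{3/2}/g)$. The implied constant is absolute.
\end{theorem}
\begin{proof}
    Take the family $P$ above with $k=\lfloor\sqrt r/2\rfloor$, and let
    $N$ be such a net. Since $|P|/r\le k/2$, the net stabs the hull of
    any $k/2$ or more points of $P$ at all times. As $N$ is finite,
    every subset of a chain with at least $k/2$ points is touched by
    some member of $N$.

    Call a chain \emph{full} if more than half of its points belong to
    $N$. If at least half of the chains are full, then counting
    incidences gives $k|N|\ge(k^3/2)(k/2)$. That is, $|N|\ge k^3/4$.

    Otherwise, at least $k^3/2$ chains are not full. For such a chain
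    $L$, the set $S=L\setminus N$ has at least $k/2$ points, so some
    $z\in N$ touches it. Since $z\notin S$, Lemma~\ref{lem:touch}(A)
    shows that $z\notin P$. By Lemma~\ref{lem:touch}(B), each such $z$
    touches $O(g)$ chains. Hence $|N|=\Omega(k^3/g)=\Omega(r^{3/2}/g)$.
\end{proof}

\section{Conclusions}

We showed that the exponent of kinetic weak nets is at most $d+\gamma$,
where the previous bound was quadratic in $d$. Time adds one dimension
to the partition, and we recover this dimension by treating the last
spatial coordinate with a random sample. We also showed that in the
plane the exponent is at least $3/2$, which is the exponent of the best
known static upper bound.

Several questions remain. The most immediate is to find the planar
exponent. Extending the constructions of Rubin \cite{R22} and He
\cite{He26} to moving points would make Theorem~\ref{thm:lower} tight,
while any stronger lower bound would show that motion makes the problem
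strictly harder. Our example needs the curvature of a chain to vanish to
second order in time, and we do not know whether linear motion allows a
polynomially superlinear bound in the plane. Finally, it would be
interesting to know whether the exponent must grow linearly with the
dimension.

\end{document}
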